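\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathcal{K}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Set}{\mathcal{S}et}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator*{\colim}{colim}

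\title{The finitary adjoint functor theorem for spaces and for groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which limits a finitary functor on the $\infty$-category of spaces has to preserve in order to have a left adjoint: those of size $\aleph_1$ suffice, and the countable ones do not. Countable limits also fail on every non-trivial compactly generated $\infty$-topos, and on the ordinary categories of groups, monoids, rings and small categories. They do suffice on pointed simply connected spaces and on spectra. In particular, the cardinal bound of Tendas is optimal for locally finitely presentable categories of countable size. Whether it is optimal for size $\aleph_1$ turns out to be independent of ZFC, relative to a Mahlo cardinal.
\end{abstract}

\maketitle

\section{Introduction}

To obtain a left adjoint for a finitary functor between locally finitely presentable categories, one checks that it preserves all small limits \cite[Thm.~1.66]{AR}. How large are the limits that really need checking? Ad\'amek and Sousa \cite{AS} showed that countable limits suffice whenever the domain is \emph{graduated}, as are the categories of sets, posets and vector spaces. We show that this theorem does not extend to some of the most familiar categories, and we find the cardinal that replaces $\aleph_0$. Our main result concerns the $\infty$-category of spaces (Theorem~\ref{thm:main}):
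\begin{quote}
\emph{Every finitary functor on spaces preserving limits of size $\aleph_1$ is a right adjoint. But there is a finitary endofunctor of spaces which preserves all countable limits and has no left adjoint.}
\end{quote}
We also prove that countable limits
\begin{enumerate}
\item[(1)] do not suffice on groups, monoids, rings, groupoids or small categories, where the correct cardinal is again $\aleph_1$;
\item[(2)] do not suffice on any non-trivial compactly generated $\infty$-topos, nor on homotopy $n$-types for any $n\geq 1$;
\item[(3)] do suffice on pointed simply connected spaces, on spectra, and on derived $\infty$-categories of Noetherian rings.
\end{enumerate}

The closest earlier work, besides \cite{AS} and its sequel \cite{AS2} on presheaves, is that of Tendas. Say that a locally finitely presentable category has size at most $\lambda$ if a skeleton of its finitely presentable objects has at most $\lambda$ morphisms. Tendas proved that limits of size $\lambda^+$ then suffice \cite[Rem.~2.10]{T}. The categories in (1) have size $\aleph_0$, so his bound is optimal for $\lambda=\aleph_0$. We know of no earlier example of this in the literature. For uncountable $\lambda$ the answer depends on set theory. We show that the bound is optimal for every $\lambda$ if $V=L$, and that it drops from $\lambda^+$ to $\lambda$ whenever there is no special $\lambda^+$-Aronszajn tree (Theorem~\ref{thm:sets}).

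All our counterexamples come from one algebraic source: a right simple semigroup, without idempotents, of endomorphisms of a finitely presentable object. Such semigroups go back to Baer and Levi, see \cite[\S 8.1]{CP}. We use them to build diagrams of length $\omega_1$ out of countably many morphisms, an idea which in model theory is present in a construction of Knight \cite{Kn}. For groups, the semigroup is supplied by Thompson's group. For spaces it has to consist of homotopy classes of self-maps of a \emph{finite} complex, and this is the main difficulty. We construct a finite $3$-complex $X$ and a retract $B$ of it, the inclusion not being an equivalence, such that
\[
X\simeq X\cup_B X .
\]

\section{Baer--Levi objects}

This section introduces an obstruction to the sufficiency of countable limits and finds it in the category of groups. In the next section we find it in spaces.

Throughout, $\K$ is a compactly generated $\infty$-category \cite[\S 5.5.7]{HTT}. We call its compact objects \emph{finitely presentable}, and denote their full subcategory by $\K_{fp}$. A functor is \emph{finitary} if it preserves filtered colimits. We write $\Spc$ for the $\infty$-category of spaces, and $[A,B]=\pi_0\Map(A,B)$ for the hom-sets of the homotopy category $h\K$. Locally finitely presentable categories are the case of discrete mapping spaces. A reader interested only in them can read $\Set$ for $\Spc$.

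\begin{definition}
Let $\lambda$ be an infinite cardinal. A \emph{limit of size $\lambda$} is the limit of a diagram indexed by a simplicial set with at most $\lambda$ simplices.
\begin{enumerate}
\item[(1)] Limits of size $\lambda$ \emph{suffice on $\K$} if every finitary functor from $\K$ to a compactly generated $\infty$-category which preserves them is a right adjoint.
\item[(2)] $\K$ has \emph{size at most $\lambda$} if $\K_{fp}$ has at most $\lambda$ objects up to equivalence, and all homotopy sets $\pi_n$ ($n\geq0$) of its mapping spaces have at most $\lambda$ elements.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:facts}
We rely on the following standard facts.
\begin{enumerate}
\item[(1)] A finitary functor between compactly generated $\infty$-categories is a right adjoint iff it preserves limits \cite[Cor.~5.5.2.9]{HTT}. Preservation of limits can be tested by composing with the functors $\Map(Q,-)$ for $Q$ finitely presentable. So only the codomain $\Spc$ needs to be considered. If $\K$ is an ordinary category, a left exact functor $\K\to\Spc$ has discrete values, and the codomain $\Set$ is enough.
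\item[(2)] In $\Spc$, $\kappa$-filtered colimits commute with $\kappa$-small limits \cite[Prop.~5.3.3.3]{HTT}, and homotopy sets commute with filtered colimits.
\item[(3)] For a tower of spaces $Z_0\leftarrow Z_1\leftarrow\cdots$ the map $\pi_0\lim Z_n\to\lim\pi_0Z_n$ is surjective.
\item[(4)] Restriction is an equivalence from finitary functors $\K\to\Spc$ to arbitrary functors $\K_{fp}\to\Spc$ \cite[Prop.~5.3.5.10]{HTT}. For finitary $F$, let $\el F\to\K_{fp}$ be the corresponding left fibration. Its objects are the pairs $(A,x)$ with $A\in\K_{fp}$ and $x\in FA$, and
\[
F\simeq\colim_{(A,x)\in(\el F)^{\op}}\Map(A,-).
\]
\end{enumerate}
\end{remark}

Recall that a non-empty semigroup $T$ is \emph{right simple} if $tT=T$ for all $t\in T$.

\begin{definition}\label{def:BL}
A finitely presentable object $A$ is a \emph{Baer--Levi object} if the monoid $[A,A]$ has a right simple subsemigroup $T$ containing no idempotent.

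Given such $A$ and $T$, a \emph{$T$-cochain} of length $\delta$ (an ordinal) is a functor $D\colon\delta^{\op}\to\K$ such that $D_\alpha=A$ for all $\alpha$, and for $\alpha<\beta$ the homotopy class $d_{\beta\alpha}$ of $D_\beta\to D_\alpha$ lies in $T$.
\end{definition}

In the next three lemmas $A$ and $T$ are as in this definition.

\begin{lemma}\label{lem:rmn}
For all $m,n\in T$ and $r\in[A,A]$ we have $rmn\neq n$.
\end{lemma}

\begin{proof}
Suppose $rmn=n$. Since $nT=T$, we get $rmt=t$ for every $t\in T$. Choose $e\in T$ with $me=m$. Then $ee=rmee=rme=e$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cochain}
There is a $T$-cochain of length $\omega_1$.
\end{lemma}

\begin{proof}
We start with $D_0=A$ and take unions at limit ordinals. It remains to extend a $T$-cochain $D$ of countable length $\delta>0$ to one of length $\delta+1$. Such an extension is a cone over $D$ with vertex $A$ and with legs in $T$.

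Choose a cofinal sequence $\alpha_0<\alpha_1<\cdots$ in $\delta$; it has a single term if $\delta$ is a successor. Take any $t_0\in T$. By right simplicity we can successively choose $t_{n+1}\in T$ with
\[
d_{\alpha_{n+1}\alpha_n}\, t_{n+1}=t_n .
\]
The space of cones over $D$ with vertex $A$ is
\[
\lim_{\alpha<\delta}\Map(A,D_\alpha)\simeq\lim_n\Map(A,D_{\alpha_n}).
\]
By Remark~\ref{rem:facts}(3) there is a cone whose leg at $\alpha_n$ has class $t_n$ for every $n$. Its leg at $\alpha<\alpha_n$ has class $d_{\alpha_n\alpha}t_n\in T$.
\end{proof}

\begin{lemma}\label{lem:functor}
Let $D$ be a $T$-cochain whose length is an infinite regular cardinal $\kappa$. Then
\[
F=\colim_{\alpha<\kappa}\Map(D_\alpha,-)\colon\K\to\Spc
\]
is finitary and preserves $\kappa$-small limits, but it does not preserve the power $A^\kappa$.
\end{lemma}

\begin{proof}
A colimit of finitary functors is finitary, and $F$ preserves $\kappa$-small limits by Remark~\ref{rem:facts}(2).

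Let $x_\beta\in\pi_0FA=\colim_\alpha[D_\alpha,A]$ be represented by $\id\colon D_\beta\to A$. If $F$ preserves $A^\kappa$, the family $(x_\beta)_{\beta<\kappa}$ comes from an element of $\pi_0F(A^\kappa)$. That element is represented by a morphism $D_\alpha\to A^\kappa$ for some $\alpha$. Put $\beta=\alpha+1$, and let $r$ be the $\beta$-th component of this morphism. Since $r$ represents $x_\beta$, there is $\gamma>\beta$ with
\[
r\, d_{\beta\alpha}\, d_{\gamma\beta}=d_{\gamma\beta}.
\]
This contradicts Lemma~\ref{lem:rmn}.
\end{proof}

Together, the last two lemmas give the following.

\begin{theorem}\label{thm:BL}
If $\K$ has a Baer--Levi object $A$, then some finitary functor $\K\to\Spc$ preserves all countable limits but not the power $A^{\omega_1}$. \qed
\end{theorem}

\begin{example}\label{exa:thompson}
We construct a Baer--Levi object in the category of groups.

(1) Consider compact intervals with dyadic rational endpoints. An increasing map between them is \emph{dyadic} if it is continuous and consists of finitely many pieces $x\mapsto2^nx+d$, with $n\in\Z$, and with $d$ and all breakpoints dyadic rationals. Any two such intervals are related by a dyadic homeomorphism. The dyadic homeomorphisms of $[0,1]$ form Thompson's group, which is finitely presented; see \cite[\S\S 3--4]{CFP} for both facts. We denote that group by $\Gamma$.

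Let $Y$ be the countable semigroup of dyadic maps $y\colon[0,1]\to[0,1]$ with $y(0)=0$ and $y(1)<1$. It has no idempotents, because its elements are injective and differ from the identity. Given $y,z\in Y$ and a dyadic rational $b$ with $z(1)<b\leq1$, we can extend
\[
zy^{-1}\colon[0,y(1)]\to[0,z(1)]
\]
by a dyadic homeomorphism $[y(1),1]\to[z(1),b]$. Thus the equation $xy=z$ has a solution $x\in\Gamma$ (take $b=1$) and infinitely many solutions $x\in Y$ (take $b<1$).

(2) Hence $\Gamma$ acts transitively on $Y$ by post-composition. The stabiliser $\Gamma_0$ of the map $y_0(x)=x/2$ consists of the elements fixing $[0,\frac12]$ pointwise. It is isomorphic to $\Gamma$, so it is finitely generated. Let $G$ be the semidirect product of the free group on the set $Y$ with $\Gamma$. Then
\[
G=\langle\,\Gamma,\ y_0\mid \gamma y_0\gamma^{-1}=y_0\ \ (\gamma\in\Gamma_0)\,\rangle
\]
is finitely presented.

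(3) For $z\in Y$ let $z^*\colon G\to G$ be the identity on $\Gamma$ and send each free generator $y$ to the free generator $y\circ z$. The assignment $z\mapsto z^*$ is injective, since $y_0\circ z$ determines $z$, and it satisfies $y^*x^*=(xy)^*$. By (1), the endomorphisms $z^*$ form a right simple semigroup without idempotents. Each of them is surjective and not injective.
\end{example}

In this example a cochain of length $\omega_1$ has a geometric meaning. It presents the long ray as an increasing union of copies of $[0,1]$ with dyadic transition maps.

\begin{corollary}\label{cor:groups}
On each of the categories of groups, monoids, rings, groupoids, small categories and $\Gamma$-sets, limits of size $\aleph_1$ suffice and countable limits do not.
\end{corollary}

\begin{proof}
The group $G$ is also finitely presentable as a monoid, as a groupoid and as a category, and the ring $\Z[G]$ is finitely presentable. The $\Gamma$-set $Y\cong\Gamma/\Gamma_0$ is finitely presentable too. In each case the maps $z^*$ induce pairwise distinct endomorphisms, so Theorem~\ref{thm:BL} applies. All these categories have size $\aleph_0$. Thus limits of size $\aleph_1$ suffice by \cite{T}, or by Proposition~\ref{pro:upper} below.
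\end{proof}

Our second source of Baer--Levi objects is self-similarity. In a category with a zero object we write $\vee$ for coproducts.

\begin{proposition}\label{pro:double}
Let $\mathcal C$ be an ordinary category with a zero object and finite coproducts. Let $A\cong A\vee A$ in $\mathcal C$, and let $p\colon A\vee A\to A$ have components $\id$ and $0$. Suppose that $\Phi\colon\mathcal C\to h\K$ is a functor such that $\Phi A$ is finitely presentable and $\Phi p$ is not invertible. Then $\Phi A$ is a Baer--Levi object.
\end{proposition}

\begin{proof}
Call a morphism of $\mathcal C$ a \emph{collapse} if it is isomorphic to $p$ in the arrow category. Since $A\cong A\vee A$, the projections of $A\vee A\vee A$ onto its first summand and onto its first two summands are collapses. The first of these facts shows that collapses are closed under composition. The second shows that $\id_A\vee m$ is a collapse whenever $m$ is.

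Let $T$ be the semigroup of all collapses $A\to A$. Its elements are the morphisms $p\varphi$ with $\varphi\colon A\to A\vee A$ invertible. Given $p\varphi$ and $p\psi$ in $T$, take any $m\in T$ and put $k=\varphi^{-1}(\id_A\vee m)\psi$. Then $k\in T$ and
\[
p\varphi k=p(\id_A\vee m)\psi=p\psi .
\]
So $T$ is right simple, and therefore so is its image $\Phi T$. Every element of $\Phi T$ is a split epimorphism which is not invertible. Such a morphism is not idempotent.
\end{proof}

\section{A self-similar finite complex}

Modules isomorphic to their own square are familiar from the work of Leavitt \cite{L}. We need one over an integral group ring, and with a finite free resolution, so that it can be realised by finitely many cells. The group is obtained by inverting both $t$ and $t+1$ in a polynomial ring, a device due to Baumslag \cite{Ba}.

\begin{notation}
Put $u=t+1$ and $\Lambda=\FF[t,t^{-1},u^{-1}]$. Let $Q$ be the group of upper triangular matrices in $\mathrm{GL}_2(\Lambda)$, and let
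\[
P=\Lambda^2\rtimes Q .
\]
We regard $\Lambda^2$ as an abelian normal subgroup of $P$, on which $Q$ acts by conjugation. We use its subgroups and elements
\[
U=\FF^2,\qquad K=\FF[t]^2,\qquad w=(u^{-1},0),\qquad v=(0,u^{-1}),
\]
and the following elements of $Q$:
\[
g=\begin{pmatrix}t&0\\0&t\end{pmatrix},\qquad
h=\begin{pmatrix}1&0\\0&u\end{pmatrix},\qquad
s=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
The operation of $P$ is written multiplicatively, and sums of elements of $P$ are always taken in the group ring. Define
\[
\theta=2\,(1-w)\Big(\sum_{a\in U}a\Big)\,g\ \in\Z[P],\qquad\qquad N=\Z[P]\big/\Z[P](1-\theta).
\]
In $\Z[\frac12][P]$ we have the idempotents $c=\frac12(1-w)$ and $e_H=|H|^{-1}\sum_{a\in H}a$, for finite subgroups $H\leq\Lambda^2$. In these terms $\theta=16\,c\,e_U\,g$.
\end{notation}

\begin{remark}\label{rem:fp}
The soluble group $P$ is finitely presented. Indeed, Bux \cite[Thm.~A]{Bux} proved that a Borel subgroup of a Chevalley group over the ring of $S$-integers of a global function field is of type $\mathrm F_{|S|-1}$. The ring $\Lambda$ consists of the $S$-integers of $\FF(t)$ for $S=\{0,1,\infty\}$. So the upper triangular subgroup of $\mathrm{SL}_4(\Lambda)$ is finitely presented. By taking upper left blocks, it retracts onto the upper triangular subgroup of $\mathrm{GL}_3(\Lambda)$. By dividing by the last diagonal entry, the latter retracts onto $P$. Finally, retracts of finitely presented groups are finitely presented.
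\end{remark}

\begin{theorem}\label{thm:module}
Right multiplication by $1-\theta$ is injective on $\Z[P]$. Its cokernel $N$ is non-zero and satisfies
\[
N\cong N\oplus N .
\]
\end{theorem}

\begin{proof}
(1) Since $tu^{-1}=u^{-1}+1$ in $\Lambda$, we have $gwg^{-1}\in wU$ and $gvg^{-1}\in vU$. Hence
\begin{equation}\label{eq:commute}
v\text{ and }w\text{ commute with }e_Ug .
\end{equation}
Consequently, for $n\geq1$,
\[
\theta^n=16^n\,c\,(e_Ug)^n=16^n\,c\,e_{U_n}\,g^n,
\]
where $U_n\leq K$ consists of the pairs of polynomials of degree less than $n$. As $w\notin K$, we get $\theta^n\neq0$.

Grade $\Z[P]$ by the homomorphism $P\to Q\to\Z$ that takes the $t$-adic valuation of the upper left entry. Then $\theta$ is homogeneous of degree $1$. For $a\neq0$, the lowest homogeneous component of $a(1-\theta)$ is that of $a$. This proves injectivity. If $a(1-\theta)=1$, then the component of $a$ in degree $n$ is $\theta^n$ for all $n\geq0$. This is impossible, since $a$ has only finitely many non-zero components. So $N\neq0$.

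\smallskip
(2) The element $\theta/2$ lies in $\Z[P]$ and commutes with $\theta$. Right multiplication by it induces an endomorphism of $N$ inverse to multiplication by $2$. Thus $N$ is a $\Z[\frac12][P]$-module. For every left $\Z[\frac12][P]$-module $W$ put
\[
V=\{x\in W;\ \theta x=x\}\cong\Hom(N,W).
\]
By the Yoneda lemma, it is enough to find a bijection $V\cong V\times V$ natural in $W$.

\smallskip
(3) We claim that $x\in V$ iff
\begin{equation}\label{eq:V}
K\text{ fixes }x,\qquad wx=-x,\qquad 16\,e_Ugx=x .
\end{equation}
If $wx=-x$, then $\theta x=16\,e_Ugx$ by \eqref{eq:commute}. So \eqref{eq:V} implies $x\in V$. Conversely, let $x=16\,c\,e_Ugx$. Then $wx=-x$, which also gives the last equation, and $U$ fixes $x$. If $t^nU$ fixes $x$, then $t^{n+1}U$ fixes $gx$. Since $\Lambda^2$ is abelian, $t^{n+1}U$ then fixes $x=16\,c\,e_Ugx$ as well. By induction, $K$ fixes $x$.

\smallskip
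(4) By \eqref{eq:commute} the involution $v$ commutes with $\theta$. Therefore
\[
V=V_+\oplus V_-,\qquad\text{where } V_\pm=\{x\in V;\ vx=\pm x\}.
\]
The involution $s$ commutes with $w$ and $g$, and it normalises $U$. So it commutes with $\theta$ and acts on $V$. Moreover $vs=svw$, and $w$ acts on $V$ as $-1$. Hence $s$ interchanges $V_+$ and $V_-$.

\smallskip
(5) We prove that $h$ maps $V_+$ bijectively onto $V$. Put
\[
K'=h^{-1}Kh=\FF[t]\times u^{-1}\FF[t],\qquad U'=h^{-1}Uh=\FF\times u^{-1}\FF .
\]
The group $K'$ is generated by $K$ and $v$, and $h$ commutes with $w$ and $g$. Thus \eqref{eq:V} yields
\begin{align*}
V_+&=\{x;\ K'\text{ fixes }x,\ \ wx=-x,\ \ 16\,e_{U}\,gx=x\},\\
h^{-1}V&=\{x;\ K'\text{ fixes }x,\ \ wx=-x,\ \ 16\,e_{U'}\,gx=x\}.
\end{align*}
Evaluation at $t=0$ identifies $K'/tK'$ with $\FF^2$, and it is bijective on both $U$ and $U'$. So each of these subgroups is a set of coset representatives for $tK'$ in $K'$. If $K'$ fixes $x$, then $tK'$ fixes $gx$, and therefore $e_Ugx=e_{U'}gx$. This proves $V_+=h^{-1}V$.

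Combining (4) and (5), we obtain the natural bijection
\[
V\times V\to V,\qquad (x,y)\mapsto h^{-1}x+sh^{-1}y. \qedhere
\]
\end{proof}

By Remark~\ref{rem:fp} we can choose a finite connected pointed $2$-complex $B$ with $\pi_1B=P$. Let $\mathcal R(B)$ be the $\infty$-category of \emph{retractive spaces} $B\to Z\to B$, that is, of pointed objects of $\Spc_{/B}$. Its zero object is $B$, and its coproduct is $Z\cup_BZ'$. A morphism is invertible iff its underlying map of spaces is.

\begin{theorem}\label{thm:complex}
There is an object $X$ of $\mathcal R(B)$, whose underlying space is a finite connected $3$-complex, such that
\[
X\simeq X\cup_BX\quad\text{in }\mathcal R(B),
\]
and the projection $p\colon X\cup_BX\to X$ onto the first summand is not injective on $\pi_2$.
\end{theorem}

\begin{proof}
(1) For a retractive space $Z$ put
\[
M(Z)=\ker(\pi_2Z\to\pi_2B).
\]
The section makes this a $\Z[P]$-module, and $\pi_2Z=\pi_2B\oplus M(Z)$ naturally in $Z$. Because of the section, $M(Z)$ is also $\pi_2$ of the homotopy fibre of $Z\to B$. The functor taking $Z$ to this pointed fibre has the left adjoint $B\vee(-)$. So in $\mathcal R(B)$ we have
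\[
[B\vee S^2,Z]\cong M(Z).
\]
The module $M(B\vee S^2)$ is free on the class of $S^2$, as one sees in the universal cover.

Let $X$ be the cofibre, in $\mathcal R(B)$, of the endomorphism of $B\vee S^2$ corresponding to $1-\theta$. Its underlying space is
\[
X=(B\vee S^2)\cup_{1-\theta}e^3 .
\]
By the universal property of a cofibre, every $z\in M(Z)$ with $(1-\theta)z=0$ is the image of the class of $S^2$ under some morphism $X\to Z$ of $\mathcal R(B)$.

\smallskip
(2) We have $\pi_1X=P$. The cellular chain complex of the universal cover $\widetilde X$ is the direct sum of that of $\widetilde B$ and the complex
\[
\Z[P]\xrightarrow{\ \cdot\,(1-\theta)\ }\Z[P]
\]
in degrees $3$ and $2$. By Theorem~\ref{thm:module} and the Hurewicz theorem, the reduced homology of $\widetilde X$ is concentrated in degree $2$, where it equals $\pi_2X=\pi_2B\oplus N$. Here $M(X)=N$ is generated by the class $\eta$ of $S^2$. The same computation applies to $X\cup_BX$, with $N\oplus N$ in place of $N$. The kernel of $\pi_2p$ is thus $N\neq0$.

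\smallskip
(3) Choose an isomorphism $\varphi\colon N\to N\oplus N$. By (1) there is a morphism $f\colon X\to X\cup_BX$ in $\mathcal R(B)$ taking $\eta$ to $\varphi(\eta)$. It induces the identity on $\pi_1$ and $\id\oplus\varphi$ on $\pi_2$. By (2) it induces an isomorphism on the homology of universal covers. Whitehead's theorem shows that $f$ is an equivalence.
\end{proof}

\begin{remark}
The self-map $pf$ of $X$ has a homotopy section but is not an equivalence. By a theorem of Ko{\l}odziejczyk, a finite complex with polycyclic-by-finite fundamental group has no such self-map; see \cite{Ko}, where the history of the question is also given. So $P$ cannot be replaced by a polycyclic group.
\end{remark}

\section{The finitary adjoint functor theorem for spaces}

We first prove the upper bound. It is the $\infty$-categorical form of the theorem of Tendas, and the counting argument is the one he uses in \cite{T}, following Makkai and Par\'e.

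\begin{lemma}\label{lem:cones}
Let $F\colon\K\to\Spc$ be finitary and preserve limits of size $\lambda$.
\begin{enumerate}
\item[(1)] Every diagram in $\el F$ with at most $\lambda$ simplices has a cone. That is, $(\el F)^{\op}$ is $\lambda^+$-filtered.
\item[(2)] Suppose that $\K$ has size at most $\lambda$, and that for $A\in\K_{fp}$ all homotopy sets of $FA$ have at most $\lambda$ elements. Then $F$ preserves all limits.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Such a diagram amounts to a diagram $(A_i)$ in $\K_{fp}$ together with a point of $\lim FA_i\simeq F(\lim A_i)$. The object $\lim A_i$ is a filtered colimit of finitely presentable objects, and $F$ is finitary. So the point comes from some $x\in FA$ along a morphism $A\to\lim A_i$ with $A\in\K_{fp}$. This yields a cone with vertex $(A,x)$.

(2) The base and the fibres of $\el F\to\K_{fp}$ are essentially $\lambda^+$-small. Hence so is $\el F$, see \cite[\S 5.4.1]{HTT}. By (1), the identity functor of $\el F$ has a cone, with vertex $(A,x)$ say. By Remark~\ref{rem:facts}(4), this cone induces a natural transformation $F\to\Map(A,-)$ whose composite with $x\colon\Map(A,-)\to F$ is homotopic to the identity. So $F$ is a retract of a functor preserving all limits.
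\end{proof}

\begin{proposition}\label{pro:upper}
If $\K$ has size at most $\lambda$, then limits of size $\lambda^+$ suffice on $\K$.
\end{proposition}

\begin{proof}
Let $F\colon\K\to\Spc$ be finitary and preserve limits of size $\lambda^+$. By Lemma~\ref{lem:cones}(1), $(\el F)^{\op}$ is $\lambda^{++}$-filtered. So for $A\in\K_{fp}$, every homotopy set of $FA$ is a $\lambda^{++}$-filtered colimit of sets with at most $\lambda$ elements. Such a colimit has at most $\lambda$ elements, since any $\lambda^+$ of them would come from a single term. Now apply Lemma~\ref{lem:cones}(2).
\end{proof}

\begin{theorem}\label{thm:main}
A finitary functor from $\Spc$ to a compactly generated $\infty$-category has a left adjoint precisely when it preserves limits of size $\aleph_1$. The cardinal is optimal: there is a finitary functor $\Spc\to\Spc$ which preserves all countable limits, but not the product of $\aleph_1$ copies of a certain finite $3$-complex.
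\end{theorem}

\begin{proof}
The finitely presentable spaces are the retracts of finite complexes. Each of them is the mapping telescope of a self-map of a finite complex, and mapping spaces between finite complexes have countable homotopy sets. So $\Spc$ has size $\aleph_0$, and the first statement follows from Proposition~\ref{pro:upper}.

Apply Proposition~\ref{pro:double} to the object $X$ of Theorem~\ref{thm:complex} and the forgetful functor $h\mathcal R(B)\to h\Spc$. It shows that $X$ is a Baer--Levi object of $\Spc$. The second statement follows from Theorem~\ref{thm:BL}.
\end{proof}

Many ordinary presheaf categories are graduated \cite{AS,AS2}. Item (1) below shows that none of these examples survives when sets are replaced by spaces.

\begin{corollary}\label{cor:more}
Countable limits do not suffice on
\begin{enumerate}
\item[(1)] any non-trivial compactly generated $\infty$-topos, for example presheaves of spaces on a non-empty small $\infty$-category;
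\item[(2)] homotopy $n$-types, for any $n\geq1$;
\item[(3)] pointed connected spaces, or small $\infty$-categories;
\item[(4)] the category of $\Z[P]$-modules, or its derived $\infty$-category.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case we find a Baer--Levi object.

(1) Let $C$ be a finitely presentable object of the $\infty$-topos $\K$ which is not initial. We apply Proposition~\ref{pro:double} to the functor taking a retractive space $Z$ to the copower $Z\otimes C$. The object $X\otimes C$ is a finite colimit of copies of $C$, so it is finitely presentable.

Suppose $p\otimes C$ is invertible. Then so is $\Delta p$, where $\Delta\colon\Spc\to\K_{/C}$ is the constant sheaf functor. Now $\Delta$ preserves colimits and finite limits, hence loop objects and truncations. So $\Delta(\pi_2p)$ is invertible, and $\Delta$ takes the set $N=\ker\pi_2p$ to a terminal object. Two distinct points of $N$ have an empty pullback. Applying $\Delta$, we find that the terminal object of $\K_{/C}$ is initial. This contradicts the choice of $C$.

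(2) Truncation preserves finitely presentable objects, because $n$-types are closed under filtered colimits. For $n\geq2$ apply Proposition~\ref{pro:double} to $Z\mapsto\tau_{\leq n}Z$.

For $n=1$ take the classifying space of the group $G$ of Example~\ref{exa:thompson}. It is the truncation of a finite complex. Its homotopy classes of self-maps are the conjugacy classes of endomorphisms of $G$, and the classes of the maps $z^*$ form a right simple semigroup. Suppose $z^*z^*=\iota z^*$ for an inner automorphism $\iota$. Since $z^*$ is surjective, we get $z^*=\iota$. But $z^*$ is not injective. So there are no idempotents.

(3) Regard $X$ as a pointed space or as an $\infty$-groupoid. It is finitely presentable in either setting, and Proposition~\ref{pro:double} applies.

(4) By Theorem~\ref{thm:module}, $N$ is a non-zero finitely presented module, and a perfect complex, with $N\cong N\oplus N$. Use Proposition~\ref{pro:double} with $\Phi=\id$.
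\end{proof}

\section{Simply connected spaces and spectra}

Our counterexample depends on a large fundamental group. Without one, countable limits suffice again. The first proof below follows the pattern of the stability theorems of shape theory \cite{EG}. An inverse system is called \emph{pro-constant} if it is isomorphic, as a pro-object, to a constant one.

\begin{theorem}\label{thm:simply}
Countable limits suffice on the $\infty$-category of pointed simply connected spaces.
\end{theorem}

\begin{proof}
Let $F$ be a finitary functor from this $\infty$-category to $\Spc$ which preserves countable limits. By Lemma~\ref{lem:cones}(1) and \cite[\S 5.3.1]{HTT},
\[
F\simeq\colim_{i\in I}\Map(A_i,-)
\]
for an inverse system of finitely presentable objects over a poset $I$ in which countable subsets have upper bounds. Each $A_i$ is a retract of a finite simply connected complex. By Serre's theorem its homotopy groups are finitely generated.

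\smallskip
(1) Every inverse system $(H_i)_{i\in I}$ of finitely generated abelian groups is pro-constant. Indeed, $H_i$ has only countably many subgroups, so among the images of the maps $H_j\to H_i$ there is a least one, $H_i'$. These subgroups form a system with surjective connecting maps, isomorphic to $(H_i)$ as a pro-object.

Suppose that for every $i$ some map $H'_j\to H'_i$ is not injective. By recursion we then find an increasing $\omega_1$-sequence in $I$ along which no connecting map is injective. There are only countably many finitely generated abelian groups up to isomorphism, so two groups in this sequence are isomorphic. This is impossible, because a surjective endomorphism of such a group is injective. So for some $i$ all the maps $H'_j\to H'_i$ are invertible.

\smallskip
(2) For every $n$ the system of pointed spaces $(\tau_{\leq n}A_i)$ is pro-constant. This is clear for $n=1$. For $n\geq2$ we have the Postnikov fibre sequence
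\[
\tau_{\leq n}A_i\to\tau_{\leq n-1}A_i\to K(\pi_nA_i,n+1).
\]
It is functorial in $A_i$, because the last term is the $(n+1)$-truncation of the cofibre of the first map. The middle system is pro-constant by induction. The last one is pro-constant by (1), since pointed Eilenberg--Mac\,Lane spaces of degree $n+1$ form an $\infty$-category equivalent to the category of abelian groups. Finite limits of such systems of pro-objects are computed levelwise, and the constant pro-objects form a full subcategory closed under finite limits. This proves the claim.

\smallskip
(3) Let $L_n$ be the value of the system in (2). It is a retract of one of the terms, so it is a simply connected $n$-type. The restriction of $F$ to $n$-types is represented by $L_n$, with a universal point $x_n\in FL_n$. The space $\tau_{\leq n}L_{n+1}$, with the image of $x_{n+1}$, represents the same restriction. Hence the $L_n$ form a Postnikov tower in which the points $x_n$ are compatible up to homotopy.

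Put $L=\lim L_n$, so that $\tau_{\leq n}L\simeq L_n$. Since $F$ preserves this limit, Remark~\ref{rem:facts}(3) gives $x\in FL$ lifting all $x_n$. The transformation $\Map(L,-)\to F$ induced by $x$ is invertible on $n$-types for every $n$. Both functors preserve the limits of Postnikov towers, so it is invertible everywhere. Thus $F$ preserves all limits.
\end{proof}

The stable case is easier. For tensor functors on abelian groups the corresponding fact is noted in \cite{T}.

\begin{proposition}\label{pro:spectra}
Let $R$ be a connective $\mathbb E_1$-ring with $\pi_0R$ right Noetherian. Then countable limits suffice on the $\infty$-category of left $R$-modules. In particular they suffice on spectra, and on the derived $\infty$-category of every Noetherian ring.
\end{proposition}

\begin{proof}
Let $F$ be a finitary functor to $\Spc$ preserving countable limits. By Lemma~\ref{lem:cones}(1) it is an $\aleph_1$-filtered colimit of functors $\Map(A_i,-)$ with $A_i$ perfect. Thus $F\simeq\Omega^\infty(E\otimes_R-)$, where $E=\colim E_i$ and $E_i$ is the dual of $A_i$. It is enough to show that every $\aleph_1$-filtered colimit $E$ of perfect right modules $E_i$ is perfect.

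\smallskip
(1) $E$ is bounded below. Otherwise it has a sequence of non-zero homotopy classes whose degrees tend to $-\infty$, and all of them come from a single $E_i$. Likewise $E$ has finite Tor-amplitude. Otherwise there are discrete left modules $M_n$ and non-zero classes in $\pi_{k_n}(E\otimes_RM_n)$ with $k_n\to\infty$. For a single $i$, they all come from the spectra $E_i\otimes_RM_n$, which is impossible since $E_i$ is perfect.

\smallskip
(2) Let $E$ be $n$-connective. Then
\[
\pi_nE\cong\pi_n(E\otimes_R\pi_0R)\cong\colim\pi_n(E_i\otimes_R\pi_0R)
\]
is an $\aleph_1$-filtered colimit of Noetherian $\pi_0R$-modules. It is finitely generated, because a strictly increasing sequence of finitely generated submodules would lie in the image of one term. Choose a map $\Sigma^nR^k\to E$ which is surjective on $\pi_n$. It factors through some $E_i$. So its cofibre is again an $\aleph_1$-filtered colimit of perfect modules, and it is $(n+1)$-connective.

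By iteration, $E$ receives maps from perfect modules with arbitrarily highly connective cofibres. That is, $E$ is almost perfect. An almost perfect module of finite Tor-amplitude is perfect \cite[Prop.~7.2.4.23]{HA}.
\end{proof}

\section{Categories of uncountable size}

We return to ordinary categories. For size $\lambda=\aleph_0$ the bound $\lambda^+$ of Tendas cannot be lowered, by Corollary~\ref{cor:groups}. Can it be lowered for larger $\lambda$? We place this question between two classical principles of set theory.

The \emph{transfer property} $(\aleph_1,\aleph_0)\to(\lambda^+,\lambda)$ concerns structures for a countable language with a distinguished unary predicate. It states that every such structure of cardinality $\aleph_1$ in which the predicate has cardinality $\aleph_0$ is elementarily equivalent to one in which these cardinalities are $\lambda^+$ and $\lambda$. A \emph{special $\lambda^+$-Aronszajn tree} is a tree of height $\lambda^+$, with levels of cardinality at most $\lambda$, which is a union of $\lambda$ antichains.

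\begin{theorem}\label{thm:sets}
For an infinite cardinal $\lambda$, each of the following statements implies the next one.
\begin{enumerate}
\item[(a)] $(\aleph_1,\aleph_0)\to(\lambda^+,\lambda)$.
\item[(b)] There is a locally finitely presentable category of size at most $\lambda$ on which limits of size $\lambda$ do not suffice.
\item[(c)] There is a special $\lambda^+$-Aronszajn tree.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Let $T$ be the countable semigroup of Example~\ref{exa:thompson}(3), and let $(d_{\beta\alpha})$ be a $T$-cochain of length $\omega_1$. Identify $T$ with a subset of $\omega_1$, and consider the structure $(\omega_1,<,T,\cdot,d)$ with distinguished predicate $T$. It has the following first-order properties:
\begin{enumerate}
\item[(i)] $<$ is a linear order, and $T$ is a right simple semigroup without idempotents;
\item[(ii)] $d_{\beta\alpha}\in T$ for $\alpha<\beta$, and $d_{\beta\alpha}d_{\gamma\beta}=d_{\gamma\alpha}$ for $\alpha<\beta<\gamma$;
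\item[(iii)] for each $\gamma$, the map $\alpha\mapsto d_{\gamma\alpha}$ is injective on the predecessors of $\gamma$.
\end{enumerate}
Here (iii) is Lemma~\ref{lem:rmn} with $r=\id$.

Take an elementarily equivalent structure of cardinality $\lambda^+$ whose semigroup $T'$ has cardinality $\lambda$. By (iii) each of its elements has at most $\lambda$ predecessors. So every subset of cardinality at most $\lambda$ has a strict upper bound, and there is a strictly increasing sequence of length $\lambda^+$.

Let $M$ be the monoid obtained by adjoining a unit to $T'$. The category of right $M$-sets has size at most $\lambda$. Its free object on one generator has endomorphism monoid $M$, so it is a Baer--Levi object. By (ii), our sequence gives a $T'$-cochain of length $\lambda^+$. Now apply Lemma~\ref{lem:functor} with $\kappa=\lambda^+$.

\smallskip
(b)$\Rightarrow$(c). Let $\K$ be such a category. Replace $\K_{fp}$ by a skeleton, so that its set $H$ of morphisms has at most $\lambda$ elements. Let $F\colon\K\to\Set$ be finitary and preserve limits of size $\lambda$, but not all limits. By Lemma~\ref{lem:cones}(2) there are $A\in\K_{fp}$ and pairwise distinct elements $y_\alpha\in FA$ for $\alpha<\lambda^+$.

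We construct by recursion a diagram in $\el F$ indexed by $(\lambda^+)^{\op}$, together with morphisms $f_\beta$:
\[
d_{\beta\alpha}\colon(A_\beta,x_\beta)\to(A_\alpha,x_\alpha)\quad(\alpha\leq\beta),
\qquad f_\beta\colon(A_\beta,x_\beta)\to(A,y_\beta).
\]
At stage $\beta$ we use Lemma~\ref{lem:cones}(1) to choose a cone over the part constructed so far and the additional object $(A,y_\beta)$. Define
\[
b_\beta\colon\beta+1\to H,\qquad b_\beta(\alpha)=f_\alpha\, d_{\beta\alpha}.
\]
This function is injective, because $F(b_\beta(\alpha))$ takes $x_\beta$ to $y_\alpha$.

Consider the tree of all restrictions of the functions $b_\beta$ to ordinals $\gamma+1$, for $\gamma\leq\beta<\lambda^+$, ordered by extension. Its level $\gamma$ consists of the nodes with domain $\gamma+1$, so its height is $\lambda^+$. For $\alpha\leq\gamma\leq\beta$ we have $b_\beta(\alpha)=b_\gamma(\alpha)\,d_{\beta\gamma}$. Hence a node of level $\gamma$ is determined by the single morphism $d_{\beta\gamma}\in H$, and every level has at most $\lambda$ nodes. Since the nodes are injective functions, those with a given last value form an antichain. Thus the tree is a union of $\lambda$ antichains.
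\end{proof}

\begin{corollary}
Consider the statement that limits of size $\lambda$ suffice on every locally finitely presentable category of size at most $\lambda$.
\begin{enumerate}
\item[(1)] It is false for every regular $\lambda$ under GCH, and for every infinite $\lambda$ if $V=L$.
\item[(2)] It is true if $\lambda$ is a singular limit of strongly compact cardinals.
\item[(3)] For $\lambda=\aleph_1$ it is independent of ZFC, provided that the existence of a Mahlo cardinal is consistent.
\end{enumerate}
\end{corollary}

\begin{proof}
The transfer property holds in the two cases of (1), by theorems of Chang \cite{Ch} and Jensen \cite{J} respectively. In case (2) there is no $\lambda^+$-Aronszajn tree, by a theorem of Magidor and Shelah \cite{MS}. Mitchell \cite{M} obtained from a Mahlo cardinal a model of ZFC without special $\aleph_2$-Aronszajn trees, and together with (1) this gives (3).
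\end{proof}

\end{document}
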